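\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\ab}{\mathrm{Z}}
\newcommand{\ns}{\mathrm{X}}
\newcommand{\nss}{\mathrm{Y}}
\newcommand{\cu}{\mathrm{C}}
\newcommand{\q}{\mathrm{c}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\newcommand{\Ot}{\widetilde{O}}
\DeclareMathOperator{\tRe}{Re}

\begin{document}

\title[Optimal sublinear algorithms in higher-order Fourier analysis]{Optimal sublinear algorithms in higher-order Fourier analysis on all finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

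\begin{abstract}
We show that, for every $k$, the $k$-th order Fourier decomposition of a bounded function on an arbitrary finite abelian group can be computed in time polylogarithmic in the order of the group. The algorithm returns an exact formula for the balanced morphism in the nilspace regularity lemma, and hence for the individual nilspace characters. In particular it gives an algorithmic form of the inverse theorem conjectured by Jamneshan and Tao. On the group with invariant factors $N_1\geq\dots\geq N_r$ it reads $O(\sum_i i^{k-1}\log N_i)$ values of the function, and we prove that this is optimal on every group, up to a factor depending only on $k$ and the required accuracy. We also show that fitting a nilsequence on a nilmanifold prescribed in advance is at least as hard as factoring integers.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Higher-order Fourier analysis grew out of Gowers's proof of Szemer\'edi's theorem \cite{Gow} and the work of Host and Kra in ergodic theory \cite{HK}. Its central results describe the bounded functions whose $U^{k+1}$-norm is not small. On the integers such functions correlate with nilsequences \cite{GTZ}, and on vector spaces over finite fields they correlate with polynomial phases \cite{BTZ,TZ1,TZ2}. General finite abelian groups are treated by the theory of nilspaces \cite{ACS}. This theory yields the regularity lemma of Candela and Szegedy \cite{CSinv}, and it recently led Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGSembed} to a proof of the conjecture of Jamneshan and Tao \cite{JT} that nilsequences suffice on every finite abelian group.

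These are existence theorems. Much of the usefulness of classical Fourier analysis comes from the fact that the structure can also be found. Indeed, the dominant characters of a function on a finite abelian group $\ab$ can be found in time polylogarithmic in $|\ab|$, by the algorithm of Goldreich and Levin \cite{GL} and its extension by Akavia, Goldwasser and Safra \cite{AGS}.

For higher orders, the literature contains two kinds of algorithm. Those of the first kind are sublinear, and concern low orders on $\mb{F}_p^n$. Tulsiani and Wolf \cite{TW} treated $k=2$, and raised the problem of passing to cyclic groups \cite[\S 6]{TW}. Kim, Li and Tidor \cite{KLT} treated $k=3$. For $k=2$ on $\mb{F}_2^n$, Bri\"et and Castro-Silva \cite{BC} reduced the cost at fixed accuracy to $O(n^2\log n)$ queries and time $O(n^3)$; see \cite{CBADG,ADGG} for later progress. Higher orders are treated in \cite{BHT} when the input is itself a polynomial. The second kind consists of the spectral algorithms of Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS}, which are the starting point of this paper. These work on every finite abelian group, and recover the individual nilspace characters in a regularity decomposition. However, they diagonalize a $|\ab|\times|\ab|$ matrix, they return each character as an approximate table of $|\ab|$ values, and their validity is proved in \cite{CGS} for $k=2$.

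Here we give a sublinear algorithm for the full regularity decomposition, for every order and every finite abelian group, and we determine how many values of the function such an algorithm must read.

\subsection{Outline of the approach}\hfill\smallskip\\
The structured part of a function $f:\ab\to\mb{C}$ has the form $F\circ\phi$, where $\phi$ is a morphism from $\ab$ into a compact finite-rank (\textsc{cfr}) nilspace $\nss$, and $F$ is a function on $\nss$. The pair $(\nss,F)$ carries a bounded amount of information, whereas $\phi$ does not. We find them in two separate stages.

In the first stage we look at boundedly many random shifts of $f$. Their joint statistics determine a suitable pair $(\nss,F)$, and their values at a point $x$ determine $\phi(x)$ approximately, for most $x$. Completing a random cube then gives an approximation to $\phi(x)$ at \emph{every} $x$.

In the second stage we turn these approximations, which have only constant precision, into an exact formula. We embed $\nss$ in a nilmanifold and climb its tower of torus bundles. At each level the unknown is a torus-valued polynomial, and the periodicity of $\phi$ reduces the determination of its coefficients to that of certain characters of subgroups of $\ab$. Each of these is found with a bounded number of queries per bit.

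\subsection{Main results}\hfill\smallskip\\
Throughout the paper $k\geq 1$ is fixed, logarithms are to base $2$, and $\ab$ is a nontrivial finite abelian group given by its invariant factors:
\[
\ab=\mb{Z}/N_1\mb{Z}\oplus\dots\oplus\mb{Z}/N_r\mb{Z},\qquad N_r\mid N_{r-1}\mid\dots\mid N_1,\qquad N_r\geq 2.
\]
We regard functions on $\ab$ also as periodic functions on $\mb{Z}^r$. The cost of our algorithms is governed by
\[
H_k(\ab):=\sum_{i=1}^r i^{k-1}\log N_i\ \leq\ \log^k|\ab|.
\]
This equals $\log N$ for $\mb{Z}/N\mb{Z}$, and has order $n^k\log p$ for $\mb{F}_p^n$.

Algorithms have random access memory and may draw uniformly random elements of $\ab$. A \emph{query} at $x$ returns $f(x)$ to a fixed precision, with the same answer each time. Time is counted in bit operations, and $\Ot$ hides a factor $(2+\log\log|\ab|)^{O_k(1)}$.

A \emph{template} of complexity $m$ consists of a $k$-step \textsc{cfr} nilspace $\nss$ of complexity at most $m$, a $1$-bounded $m$-Lipschitz function $F:\nss\to\mb{C}$, a set $S$ of at most $m$ characters of the $k$-th structure group of $\nss$, and a continuous injective morphism $\iota$ from $\nss$ into a nilmanifold $G/\Gamma$ of degree $k$. We write $F_\chi$ for the component of $F$ with vertical frequency $\chi$. The terminology is recalled in Section \ref{sec:basics}. Our main result is an algorithmic form of the regularity theorem \cite[Theorem 5.1]{CGS}.

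\begin{theorem}[Sublinear regularization]\label{thm:main}
Let $\eta>0$ and let $\mc{D}:\mb{N}\to\mb{R}_{>0}$ be any function. There are a finite list of templates and a randomized algorithm with the following property. Given any finite abelian group $\ab$ and any $1$-bounded $f:\ab\to\mb{C}$, the algorithm makes $O(H_k(\ab))$ non-adaptive queries and runs in time $\Ot(H_k(\ab)\log|\ab|)$. With probability at least $0.9$ it returns a template $(\nss,F,S,\iota)$ from the list, of complexity $m$ say, and a polynomial map $g:\mb{Z}^r\to G$ with rational coefficients, such that the following holds.
\begin{enumerate}
\item[(i)] There is a $\mc{D}(m)$-balanced morphism $\phi:\ab\to\nss$ with $\iota(\phi(n))=g(n)\Gamma$ for all $n$.
\item[(ii)] We have $f=F\circ\phi+f_e+f_r$, where $\|f_e\|_2\leq\eta$, $\|f_r\|_\infty\leq 2$ and $\|f_r\|_{U^{k+1}}\leq\mc{D}(m)$.
\item[(iii)] The nilspace characters $f_\chi:=F_\chi\circ\phi$ satisfy $\|F\circ\phi-\sum_{\chi\in S}f_\chi\|_2\leq\eta$, and for $\chi\neq\chi'$ in $S$ both $|\langle f_\chi,f_{\chi'}\rangle|$ and $\langle f_\chi,f_{\chi'}\rangle_{U^{k+1}}$ are at most $\mc{D}(m)$.
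\end{enumerate}
The list, the algorithm and the implied constants depend only on $k,\eta,\mc{D}$.
\end{theorem}

\noindent Since $\iota$ is injective, $g$ specifies $\phi$ exactly. Up to the factor hidden in $\Ot$, the running time is the time needed to write down the positions of the queries. The algorithm has the following steps.

\begin{enumerate}
\item Draw boundedly many random shifts of $f$, and estimate their joint distribution on cubes.
\item From these statistics select $(\nss,F)$, and a rule $\psi$ that computes a point $\psi(x)\in\nss$ from the values of the shifts at $x$.
\item To approximate $\phi(x)$, evaluate $\psi$ on the other vertices of a random $(k+1)$-cube through $x$, and complete the cube.
\item From $O(H_k(\ab))$ such approximations compute the coefficients of $g$, one level at a time.
\end{enumerate}

The next result is a consequence. Its first part is an algorithmic inverse theorem. Its second part says that the output approximates $f$ essentially as well as any structured function of given complexity, with no assumption on the noise.

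\begin{theorem}[Inverse theorem and denoising]\label{thm:inverse}
Let $\varepsilon>0$ and $M\in\mb{N}$. There are a finite list of pairs $(G/\Gamma,\Phi)$, where $\Phi$ is a $1$-bounded Lipschitz function on a nilmanifold $G/\Gamma$ of degree $k$, and an algorithm with the query and time bounds of Theorem \ref{thm:main}, with the following property. Given $\ab$ and a $1$-bounded $f:\ab\to\mb{C}$, with probability at least $0.9$ it returns a pair from the list and a polynomial map $g$ defining a morphism $\ab\to G/\Gamma$, such that the nilsequence $p(n)=\Phi(g(n)\Gamma)$ satisfies
\begin{enumerate}
\item[(i)] $\tRe\langle f,p\rangle\geq\|f\|_{U^{k+1}}^{2^{k+1}}-\varepsilon$;
\item[(ii)] $\|f-p\|_2^2+\|p-p'\|_2^2\leq\|f-p'\|_2^2+\varepsilon$ for every $k$-step nilspace polynomial $p'$ on $\ab$ of complexity at most $M$.
\end{enumerate}
\end{theorem}

\noindent The number of queries has the right order on every group, even among adaptive algorithms with unlimited time and an arbitrary output format.

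\begin{theorem}[Optimality]\label{thm:lower}
For every $c\in(0,1]$ there is $C=C(k,c)$ such that the following holds for every $\ab$. Suppose that a randomized algorithm makes at most $q$ queries and, for every $1$-bounded $f:\ab\to\mb{C}$ with $\|f\|_{U^{k+1}}\geq 1/2$, returns with probability at least $2/3$ a $1$-bounded function $u$ with $|\langle f,u\rangle|\geq c$. Then $H_k(\ab)\leq C(q+1)$.
\end{theorem}

\noindent In Theorem \ref{thm:inverse} the algorithm chooses the nilmanifold. For quadratic phases on $\mb{F}_2^n$ one can instead stay within the class of competitors \cite{BC}. On general groups this meets an arithmetic obstruction, already for $k=2$, in rank $2$, and without noise.

\begin{theorem}[Prescribed nilmanifolds]\label{thm:factoring}
There are a nilmanifold $G/\Gamma$ of degree $2$ and a smooth $1$-bounded function $\Phi$ on it with the following property. Suppose that an algorithm, given $N$ and query access to $f=\Phi\circ\phi$ for an unknown morphism $\phi:(\mb{Z}/N\mb{Z})^2\to G/\Gamma$, runs in time $\log^{O(1)}N$ and returns with probability at least $2/3$ a polynomial map defining a morphism $\phi'$ with $\|f-\Phi\circ\phi'\|_2<1/7$. Then integers can be factored in randomized polynomial time.
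\end{theorem}

\begin{remark}[Dependence on the accuracy]
Our results concern the dependence on the group. As in \cite{CGS,CGSembed}, we obtain no bounds on the constants, and the algorithm of Theorem \ref{thm:main} consults finite tables whose existence is proved by compactness (but see Remark \ref{rem:uniform}). We do not claim that it is practical. The algorithms for $\mb{F}_p^n$ in \cite{TW,KLT,BC,CBADG,ADGG} have explicit dependence on the accuracy and return polynomial phases, and these features are not recovered here.
\end{remark}

\subsection{Nilspace theoretic foundations and earlier ideas}\hfill\smallskip\\
We rely on three substantial theorems: the description of Host--Kra factors as nilspaces \cite{CScoup}, the stability of morphisms \cite{CSinv}, and the embedding of nilspaces in nilmanifolds \cite{CGSembed}.

The use of random shifts in Section \ref{sec:local} is the correspondence principle of Tao and Ziegler \cite{TZ1}. It was extended to general groups, and combined with stability to prove inverse theorems, in \cite{JT,JST2}. Jamneshan, Shalom and Tao \cite{JST1} observed that approximability by random shifts should lead to a bounded-time approximation algorithm, and they showed that this approximability can fail for the polynomial phases in the inverse theorem for $U^6(\mb{F}_2^n)$. It does hold for nilspace morphisms, which is why we reconstruct these. The correction step follows \cite{BLR,AKKLR}, reading a frequency digit by digit is familiar from phase estimation \cite{Kit}, and the counting argument for Theorem \ref{thm:lower} adapts that of Kaufman, Lovett and Porat \cite{KLP}.

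\section{Basic notions}\label{sec:basics}

\noindent We write $\mb{T}=\mb{R}/\mb{Z}$, $e(t)=e^{2\pi it}$, $\db{n}=\{0,1\}^n$ and $\partial_hP(x)=P(x+h)-P(x)$. Complex conjugation is denoted by $\mc{C}$. Norms and inner products on $\ab$ use the uniform probability measure.

\subsection{Nilspaces}\hfill\smallskip\\
We follow \cite{Notes1,Notes2}. A compact nilspace $\nss$ has closed sets of cubes $\cu^n(\nss)\subset\nss^{\db{n}}$, each carrying a Haar probability measure $\mu^n_{\nss}$. If $\nss$ is $k$-step, then each vertex of a $(k+1)$-cube is determined by the others. The cubes on an abelian group are the maps $v\mapsto x+v\cdot t$, and a \emph{morphism} is a map that preserves cubes. The Gowers norm is given by
\[
\|u\|_{U^{k+1}}^{2^{k+1}}=\mb{E}_{\q\in\cu^{k+1}(\ab)}\prod_{v\in\db{k+1}}\mc{C}^{|v|}u(\q(v)),
\]
and $\langle u,u'\rangle_{U^{k+1}}$ is the same average with $u'$ in place of $u$ on the face $v_{k+1}=1$.

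As in \cite{CGS}, we fix an enumeration of the $k$-step \textsc{cfr} nilspaces and a Riemannian metric $d$ on each of them. The index of $\nss$ in the enumeration is its \emph{complexity}. A \emph{nilspace polynomial} of complexity at most $M$ is a function $F\circ\phi$, where $\phi:\ab\to\nss$ is a morphism, $\nss$ has complexity at most $M$, and $F$ is $1$-bounded and $M$-Lipschitz. For a character $\chi$ of the structure group $\ab_k(\nss)$ we put $F_\chi(y)=\int_{\ab_k(\nss)}F(y+z)\overline{\chi(z)}\ud z$.

We give $\nss^{\db{n}}$ the maximum metric, and write $W$ for the associated Wasserstein distance between probability measures. A morphism $\phi:\ab\to\nss$ is \emph{$b$-balanced} if, for all $n\leq 1/b$, the law of $\phi\circ\q$ for uniform $\q\in\cu^n(\ab)$ is within $W$-distance $b$ of $\mu^n_{\nss}$.

Let a countable abelian group act by measure-preserving maps on a standard probability space $(\Omega,\mu^0)$. The \emph{Host--Kra measures} $\mu^n$ on $\Omega^{\db{n}}$ are defined by
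\begin{equation}\label{eq:HK}
\int V\otimes U\ud\mu^{n+1}=\int V\cdot\mb{E}(U|\mc{I}_n)\ud\mu^n,
\end{equation}
where $\mc{I}_n$ is the $\sigma$-algebra of sets invariant under the diagonal action.

\begin{theorem}[Structure; {\cite[Theorems 4.2 and 5.11]{CScoup}, \cite[Theorem 2.7.3]{Notes2}}]\label{thm:structure}
Suppose that the action is ergodic, let $f_0:\Omega\to\mb{C}$ be measurable and $1$-bounded, and let $\varepsilon>0$. There are a $k$-step \textsc{cfr} nilspace $\nss$, a measurable map $\pi:\Omega\to\nss$, a $1$-bounded Lipschitz function $F$ on $\nss$, and a function $u$ on $\Omega$ with $|u|\leq2$, such that $\pi^{\db{n}}$ maps $\mu^n$ to $\mu^n_{\nss}$ for every $n$, and
\[
\|f_0-F\circ\pi-u\|_{L^2(\mu^0)}<\varepsilon,\qquad \int\bigotimes_{v\in\db{k+1}}\mc{C}^{|v|}u\ud\mu^{k+1}=0.
\]
\end{theorem}

\noindent Indeed, by \cite{CScoup} the $k$-th Host--Kra factor is a $k$-step compact nilspace $\ns$ whose Haar measures are the images of the $\mu^n$, and we take $u=f_0-\mb{E}(f_0|\ns)$. By \cite{Notes2}, $\ns$ is an inverse limit of \textsc{cfr} nilspaces under fibrations, which preserve these measures. We approximate $\mb{E}(f_0|\ns)$ in $L^2$ by a Lipschitz function on one of them.

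\begin{theorem}[Stability; {\cite[Theorem 4.2]{CSinv}}]\label{thm:stability}
For every $k$-step \textsc{cfr} nilspace $\nss$ and $\tau>0$ there is $\sigma>0$ such that the following holds for every $\ab$. If $\psi:\ab\to\nss$ satisfies $\mb{E}_{\q\in\cu^{k+1}(\ab)}\,d(\psi\circ\q,\cu^{k+1}(\nss))\leq\sigma$, then there is a morphism $\phi:\ab\to\nss$ with $\mb{E}_x\,d(\phi(x),\psi(x))\leq\tau$.
\end{theorem}

\noindent (By Markov's inequality, such a map $\psi$ is a $(\sqrt{\sigma},1)$-quasimorphism in the language of \cite{CSinv}.)

It is shown in \cite[\S 4.4]{CGS} that nilspace polynomials of bounded complexity are uniformly close to functions of bounded $U^{k+1}$-dual norm. We use this in the following form.

\begin{lemma}\label{lem:dual}
For all $M\in\mb{N}$ and $\eta>0$ there is $\kappa(M,\eta)>0$ such that $|\langle u,p\rangle|\leq\eta$ whenever $p$ is a $k$-step nilspace polynomial of complexity at most $M$, $\|u\|_\infty\leq2$, and $\|u\|_{U^{k+1}}\leq\kappa(M,\eta)$.
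\end{lemma}

\noindent We also need to move base points by small automorphisms.

\begin{lemma}\label{lem:translate}
For every $k$-step \textsc{cfr} nilspace $\nss$ and $\tau_0>0$ there is $\tau_1>0$ such that, whenever $d(y,y')\leq\tau_1$, some automorphism $\alpha$ of $\nss$ satisfies $\alpha(y)=y'$ and moves every point by at most $\tau_0$.
\end{lemma}

\begin{proof}
The identity component of the translation group of $\nss$ is a Lie group of automorphisms acting transitively on each of the finitely many components of $\nss$ \cite[\S 2.9]{Notes2}. Hence its orbit maps are open. Let $V$ be the open symmetric set of its elements that move every point by less than $\tau_0/2$. The sets $Vy$ form an open cover of $\nss$, and any $\tau_1$ smaller than a Lebesgue number of this cover works.
\end{proof}

\subsection{Nilmanifolds}\hfill\smallskip\\
A \emph{nilmanifold of degree $k$} is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice, together with a filtration $G=G_0=G_1\geq\dots\geq G_{k+1}=\{1\}$ by connected rational subgroups. It is a $k$-step \textsc{cfr} nilspace.

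\begin{theorem}[Embedding; {\cite[Theorem 1.1]{CGSembed}}]\label{thm:embed}
Every $k$-step \textsc{cfr} nilspace admits a continuous injective morphism into a nilmanifold of degree $k$.
\end{theorem}

\noindent The target in \cite{CGSembed} has connected filtration groups. Passing to the universal cover of $G$, with the corresponding connected subgroups, changes neither the space nor its cubes.

We fix Mal'cev coordinates adapted to the filtration \cite[\S 2]{GT}. They identify $G$ with $\mb{R}^{m_1}\times\dots\times\mb{R}^{m_k}$, the lattice $\Gamma$ with the integer points, and $G_j$ with the points whose first $j-1$ blocks vanish. Each element is the ordered product of its blocks, and the group operations are polynomials with rational coefficients. A \emph{polynomial map} $g:\mb{Z}^r\to G$ is a map whose $j$-th block is a polynomial of degree at most $j$, for each $j$. For such a map, $n\mapsto g(n)\Gamma$ is a morphism on $\mb{Z}^r$ \cite[\S 6]{GT}. Polynomials on $\mb{Z}^r$, with values in $\mb{R}$ or $\mb{T}$, are always written as $\sum_a c_a\binom{n}{a}$, where $\binom{n}{a}=\prod_i\binom{n_i}{a_i}$.

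Put $\ns_j=G/G_{j+1}\Gamma$. The torus $\mb{T}^{m_j}=G_j/G_{j+1}(\Gamma\cap G_j)$ acts freely on $\ns_j$, with quotient $\ns_{j-1}$, and we write this action additively. It makes $\ns_j$ a degree-$j$ extension of $\ns_{j-1}$ \cite[Theorem 3.2.19]{Notes1}. Thus two morphisms $\mb{Z}^r\to\ns_j$ with the same projection to $\ns_{j-1}$ differ by a polynomial $\mb{Z}^r\to\mb{T}^{m_j}$ of degree at most $j$.

The two stages of the algorithm communicate through the following notion.

\begin{defn}
Let $\phi$ be a map into a metric space. A \emph{$\tau$-oracle} for $\phi$ is a randomized procedure which, on every input $x$, returns with probability at least $1-\tau$ a point within distance $\tau$ of $\phi(x)$. Different calls use independent randomness.
\end{defn}

\section{Regularity with a bounded number of queries}\label{sec:local}

\noindent In this section we carry out the first stage.

\begin{proposition}\label{prop:local}
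Let $\eta>0$, and assign a number $\tau(\nss,F)>0$ to every pair consisting of a $k$-step \textsc{cfr} nilspace and a $1$-bounded Lipschitz function on it. There are a finite list of triples $(\nss,F,y_0)$, with $y_0\in\nss$, and a randomized procedure with the following property. Given $\ab$ and a $1$-bounded $f:\ab\to\mb{C}$, it selects a triple and sets up an oracle with values in a fixed finite subset of $\nss$. With probability at least $0.97$ there is a morphism $\phi:\ab\to\nss$ such that, writing $\tau=\tau(\nss,F)$,
\begin{enumerate}
\item[(i)] $\phi(0)=y_0$, $\phi$ is $\tau$-balanced, and the oracle is a $\tau$-oracle for $\phi$;
\item[(ii)] $f=F\circ\phi+f_e+f_r$, where $\|f_e\|_2\leq\eta$, $\|f_r\|_\infty\leq2$ and $\|f_r\|_{U^{k+1}}\leq\tau$.
\end{enumerate}
The procedure, and each call to the oracle, use $O(1)$ group operations and $O(1)$ queries. The positions of these queries do not depend on $f$.
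\end{proposition}

\subsection{A compact space of statistics}\hfill\smallskip\\
Fix a finite subset $D$ of the unit disc such that the answers to queries can be rounded to give a function $f^\flat:\ab\to D$ with $\|f-f^\flat\|_\infty\leq\eta/4$. Let $\Lambda=\bigoplus_{i\geq1}\mb{Z}$, with standard generators $\mathbf{e}_i$. Let $\Omega=D^\Lambda$, with the shifts $T^a\omega=\omega(\cdot+a)$. We also write $T^a$ for the diagonal action on $\Omega^{\db{n}}$. For a sequence $h=(h_i)_{i\geq1}$ in $\ab$, define
\[
\theta_h:\ab\to\Omega,\qquad\theta_h(x)=\big(f^\flat(x+a\cdot h)\big)_{a\in\Lambda}.
\]
Then $\theta_h(x+a\cdot h)=T^a\theta_h(x)$. Let $\nu_h^n$ be the law of $\theta_h\circ\q$ for uniform $\q\in\cu^n(\ab)$, and let $\nu_h=(\nu_h^n)_{n\geq0}$.

The relation \eqref{eq:HK} is not preserved by weak limits. We therefore impose it with a fixed rate of convergence. Enumerate the indicator functions of the cylinder sets of all the spaces $\Omega^{\db{n}}$ as $U_1,U_2,\dots$, with each function occurring infinitely often, and let $\Omega^{\db{n_j}}$ be the domain of $U_j$. The function $U_j$ involves only finitely many coordinates $a\in\Lambda$. Choose a set $I_j\subset\mb{N}$ of size $100j^22^j$ that is disjoint from their supports, and put
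\[
A_j=\mb{E}_{i\in I_j}\,U_j\circ T^{\mathbf{e}_i}.
\]
Let $\mc{K}$ be the set of sequences $\nu=(\nu^n)_{n\geq0}$ of Borel probability measures on the spaces $\Omega^{\db{n}}$ with the following properties.
\begin{enumerate}
\item[(K1)] We have $\nu^1=\nu^0\times\nu^0$. For all $n$ and $a$, the measure $\nu^n$ is invariant under $T^a$, and $\nu^{n+1}$ is invariant under the map $T^a\times\mathrm{id}$ on $\Omega^{\db{n}}\times\Omega^{\db{n}}$.
\item[(K2)] For every $j$ and every cylinder indicator $V$ on $\Omega^{\db{n_j}}$,
\[
\Big|\int V\otimes U_j\ud\nu^{n_j+1}-\int VA_j\ud\nu^{n_j}\Big|\leq 1/j.
\]
\end{enumerate}
These conditions are closed in the product of the weak topologies, so $\mc{K}$ is compact. It does not depend on $\ab$ or $f$.

\begin{lemma}\label{lem:sampling}
If the $h_i$ are independent and uniform in $\ab$, then $\nu_h\in\mc{K}$ with probability at least $0.99$.
\end{lemma}

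\begin{proof}
A uniform $(n+1)$-cube has the form $(\q,\q+x)$, with $\q\in\cu^n(\ab)$ and $x\in\ab$ independent and uniform. This gives (K1) for every $h$. It also shows, by the Cauchy--Schwarz inequality, that the left side in (K2) is at most $X_j^{1/2}$, where
\[
X_j=\mb{E}_{\q\in\cu^{n_j}(\ab)}\big|\mb{E}_{i\in I_j}w(\q+h_i)-\mb{E}_{x\in\ab}w(\q+x)\big|^2,\qquad w(\q)=U_j(\theta_h\circ\q).
\]
The function $w$ does not depend on the $h_i$ with $i\in I_j$. Conditionally on the other $h_i$, the first inner average is thus an empirical mean of $|I_j|$ independent samples, and the second is its expectation. Hence $\mb{E}X_j\leq1/|I_j|$, and so $\mb{P}(X_j>j^{-2})\leq2^{-j}/100$. Summing over $j$ gives the result.
\end{proof}

\begin{lemma}\label{lem:HK}
If $\mu\in\mc{K}$, then $(\Omega,\mu^0,T)$ is ergodic and the $\mu^n$ are its Host--Kra measures.
\end{lemma}

\begin{proof}
Let $U$ be a cylinder indicator on $\Omega^{\db{n}}$, and let $j\to\infty$ through the indices with $U_j=U$. The functions $A_j$ are $1$-bounded, so by (K2) they converge weakly in $L^2(\mu^n)$ to a function $U^*$ satisfying
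\[
\int V\otimes U\ud\mu^{n+1}=\int VU^*\ud\mu^n
\]
for every cylinder indicator $V$. By (K1), replacing $V$ by $V\circ T^a$ does not change the left side. Hence $U^*$ is invariant. Since $\mb{E}(A_j|\mc{I}_n)=\mb{E}(U|\mc{I}_n)$ for all these $j$, we get $U^*=\mb{E}(U|\mc{I}_n)$. This proves \eqref{eq:HK}. For $n=0$, the identity $\mu^1=\mu^0\times\mu^0$ shows that $\mb{E}(U|\mc{I}_0)$ is always constant, which is ergodicity.
\end{proof}

\subsection{From statistics to an oracle}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We first attach finite data to each $\mu\in\mc{K}$. By Lemma \ref{lem:HK} we may apply Theorem \ref{thm:structure} to $f_0(\omega)=\omega(0)$ with $\varepsilon=\eta/4$. This gives $\nss,\pi,F,u$. Let $\tau=\tau(\nss,F)$ and $n_*=\max(k+1,\lfloor1/\tau\rfloor)$. Choose positive constants in the following order.
\begin{itemize}
\item Take $\tau_0\leq\min(2^{-n_*-2}\tau,1/100)$ so small that $\mb{E}_x\,d(\phi(x),\psi(x))\leq2\tau_0$ implies $\|F\circ\phi-F\circ\psi\|_2\leq\eta/4$, for any maps $\phi,\psi$ into $\nss$.
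\item Take $\tau_1\leq\tau_0$ as in Lemma \ref{lem:translate}.
\item Take $\tau_2$ such that two $(k+1)$-cubes on $\nss$ which are within $2\tau_2$ of each other at every nonzero vertex are within $\tau_1$ at the vertex $0$. This is possible by compactness and uniqueness of completion.
\item Put $\tau_3=\min(\tau_0,2^{-k-1}\tau_1\tau_2)$, and take $\sigma\leq\tau_0$ as in Theorem \ref{thm:stability} with parameter $\tau_3$.
\end{itemize}
Every measurable subset of $\Omega$ can be approximated in measure by finite unions of cylinders. We can therefore approximate $\pi$ and $u$ in $\mu^0$-measure by maps $\Psi:\Omega\to\nss$ and $R:\Omega\to\mb{C}$ that depend on finitely many coordinates, with $|R|\leq2$. Every vertex marginal of $\mu^n$ is $\mu^0$. Hence, if the approximations are good enough, the following inequalities hold for $\nu=\mu$:
\begin{align}
\|f_0-F\circ\Psi-R\|_{L^2(\nu^0)}&<\eta/2,\label{eq:a}\\
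\Big|\int\bigotimes_{v\in\db{k+1}}\mc{C}^{|v|}R\ud\nu^{k+1}\Big|&<\tau^{2^{k+1}},\label{eq:b}\\
W\big(\Psi^{\db{n}}_*\nu^n,\mu^n_{\nss}\big)&<\sigma\qquad(0\leq n\leq n_*).\label{eq:c}
\end{align}
The left sides are continuous functions of the measures of finitely many cylinders. So there are a finite set $\mc{U}_\mu$ of cylinders and $\rho_\mu>0$ such that \eqref{eq:a}--\eqref{eq:c} hold for every $\nu$ that differs from $\mu$ by less than $3\rho_\mu$ on each member of $\mc{U}_\mu$. By compactness there is a finite set $\mc{K}_0\subset\mc{K}$ such that every $\nu\in\mc{K}$ differs from some $\mu\in\mc{K}_0$ by less than $\rho_\mu$ on $\mc{U}_\mu$.

\smallskip
\emph{Selecting the data.} Let $h$ be random. Only boundedly many of its terms are ever used, and only these are drawn. By sampling $O(1)$ random cubes, estimate the $\nu_h$-measures of all the cylinders in $\bigcup_{\mu\in\mc{K}_0}\mc{U}_\mu$ to within $\min_{\mu\in\mc{K}_0}\rho_\mu$, with failure probability at most $0.01$. Select $\mu\in\mc{K}_0$ for which the estimates differ from $\mu$ by less than $2\rho_\mu$ on $\mc{U}_\mu$. The sample has boundedly many possible outcomes, so this choice is read from a finite table. By Lemma \ref{lem:sampling}, with probability at least $0.98$ such a $\mu$ exists and its data satisfy \eqref{eq:a}--\eqref{eq:c} with $\nu=\nu_h$. Assume that this happens.

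Put $\psi=\Psi\circ\theta_h$. Each value of $\psi$ is computed with $O(1)$ queries. The distance to $\cu^{k+1}(\nss)$ is a $1$-Lipschitz function vanishing on the support of $\mu_{\nss}^{k+1}$, so \eqref{eq:c} implies the hypothesis of Theorem \ref{thm:stability}. We obtain a morphism $\phi':\ab\to\nss$ with $\mb{E}_x\,d(\phi'(x),\psi(x))\leq\tau_3$.

\smallskip
\emph{The oracle.} Given $x\in\ab$, draw a uniform $t\in\ab^{k+1}$ and compute $\psi(x+v\cdot t)$ for all nonzero $v\in\db{k+1}$. If some cube on $\nss$ is within $\tau_2$ of these values, return the vertex $0$ of one such cube. Otherwise return a fixed point. Since $\Psi$ has finite range, this rule is a finite table.

For $v\neq0$ the point $x+v\cdot t$ is uniform in $\ab$. By Markov's inequality, with probability at least $1-2^{k+1}\tau_3/\tau_2\geq1-\tau_1$ the cube $v\mapsto\phi'(x+v\cdot t)$ is within $\tau_2$ of all the computed values. In that case the answer is within $\tau_1$ of $\phi'(x)$, by the choice of $\tau_2$. We thus have a $\tau_1$-oracle for $\phi'$.

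\smallskip
\emph{The base point.} Call the oracle once at $0$, and let $y_0$ be its answer. With probability at least $0.99$ we have $d(y_0,\phi'(0))\leq\tau_1$. Lemma \ref{lem:translate} then gives an automorphism $\alpha$ that sends $\phi'(0)$ to $y_0$ and moves points by at most $\tau_0$. Put $\phi=\alpha\circ\phi'$. The procedure does not need to know $\alpha$.

Our oracle is a $2\tau_0$-oracle for $\phi$, and $\mb{E}_x\,d(\phi(x),\psi(x))\leq2\tau_0$. By \eqref{eq:c}, for $n\leq n_*$ the law of $\phi\circ\q$ is within $\sigma+2^{n+1}\tau_0\leq\tau$ of $\mu^n_{\nss}$. This proves (i). For (ii), put $f_r=R\circ\theta_h$. Then $\|f_r\|_{U^{k+1}}\leq\tau$ by \eqref{eq:b}, and by \eqref{eq:a} the function
\[
f_e=(f-f^\flat)+(f^\flat-F\circ\psi-f_r)+(F\circ\psi-F\circ\phi)
\]
has $L^2$-norm at most $\eta/4+\eta/2+\eta/4$. Finally, by always reading the coordinates required by every $\mu\in\mc{K}_0$, we make the positions of the queries independent of $f$.
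\end{proof}

\section{Recovering a morphism from approximate values}\label{sec:recover}

\noindent We turn to the second stage. In this section we write $H=H_k(\ab)$.

\begin{proposition}\label{prop:recover}
For every nilmanifold $G/\Gamma$ of degree $k$ there is $\tau_G>0$ such that the following holds. Given a $\tau_G$-oracle, with values in a fixed finite set, for a morphism $\phi:\ab\to G/\Gamma$ with $\phi(0)=\Gamma$, one can compute with probability at least $0.99$ a polynomial map $g:\mb{Z}^r\to G$ with rational coefficients such that $\phi(n)=g(n)\Gamma$ for all $n$. This takes $O(H)$ non-adaptive calls and time $\Ot(H\log|\ab|)$.
\end{proposition}

\noindent Protecting each bit of $g$ by a majority vote would cost an extra factor $\log H$ in the number of calls. To avoid it we determine about $L$ bits at a time, where
\[
L=\max\big(6,\lfloor\tfrac12\log\log|\ab|\rfloor\big),\qquad\text{so that}\qquad 4^L\ll\log|\ab|\leq4^{L+1}.
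\]
Let $e_1,\dots,e_r$ be the standard generators of $\mb{Z}^r$, and also their images in $\ab$.

\subsection{Characters}

\begin{lemma}\label{lem:char}
Let $A\geq1$, let $B$ be the sum of some of the cyclic factors of $\ab$, and suppose that we have a $\frac1{200}$-oracle for a homomorphism $\theta:B\to\mb{T}$. Then $\theta$ can be determined by $O(1+L^{-1}\log|B|)$ tests, each of which makes $O(AL)$ calls and fails with probability at most $4^{-AL}$. The calls are non-adaptive and are made at points with at most $2L$ nonzero coordinates. The time spent per call is $\Ot(\log|\ab|)$.
\end{lemma}

\begin{proof}
A test is specified by a finite family $(x_t)_t$ of points of $B$ and at most $4^L$ candidate sequences $\gamma=(\gamma_t)_t$ in $\mb{T}$. The \emph{score} of a candidate is $\mb{E}_t\cos2\pi(\theta(x_t)-\gamma_t)$. We draw $O(AL)$ random indices $t$, call the oracle at these $x_t$, estimate every score from the answers, and return the candidate with the best estimate. The errors of the oracle change each expectation by at most $(2\pi+2)/200<1/20$. By Hoeffding's inequality and the union bound, with probability at least $1-4^{-AL}$ all the estimates are accurate to within $1/10$. In that case, if some candidate has score at least $0.9$, then the returned one has score greater than $1/2$. Below, each $\gamma_t$ is computed in time $L^{O(1)}$, so updating the estimates takes time $4^LL^{O(1)}=\Ot(\log|\ab|)$ per call.

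Group the cyclic factors of order at most $2^L$ greedily into subgroups of order at most $4^L$, all but at most one of which have order greater than $2^L$. Each such subgroup has at most $2L$ cyclic factors. Run a test on it, with its characters as the candidates. The restriction of $\theta$ has score $1$ and the other candidates have score $0$, so the test finds this restriction.

Now consider a cyclic factor of order $N_i>2^L$. For an element $x$ of this factor, run a test with the points $x_t=tx$ for $0\leq t<2^L$, and the candidates $\gamma_t=t\beta$ for $\beta\in2^{-L-6}\mb{Z}/\mb{Z}$. The value $\beta$ nearest to $\theta(x)$ has score greater than $0.9$. If $\|\beta-\theta(x)\|_{\mb{T}}\geq2^{-L}$, then summing the geometric series shows that the score is at most $1/2$. So the test finds $\theta(x)$ to within $2^{-L}$.

Put $K=2^{L-2}$, and do this for $x=K^se_i$ with $0\leq s\leq\lceil\log N_i/\log K\rceil$. If $\theta(e_i)$ is known to within $2^{-L}K^{-s}$, then $K^{s+1}\theta(e_i)$ is known to within $1/4$. Since $1/4+2^{-L}<1/2$, the next test determines $\theta(e_i)$ to within $2^{-L}K^{-s-1}$. At the end the error is less than $1/(2N_i)$, and rounding gives $\theta(e_i)$ exactly. This factor used $O(L^{-1}\log N_i)$ tests, and the lemma follows.
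\end{proof}

\subsection{Polynomials with known increments}\hfill\smallskip\\
The polynomials that arise in the tower of a nilmanifold need not be periodic, but we shall know exactly how they fail to be so. Call $n\in\mb{Z}^r$ \emph{sparse} if it has at most $2L+k$ nonzero coordinates, all of size $O(N_1)$. At a sparse point only $L^{O_k(1)}$ of the terms $\binom na$ with $|a|\leq k$ are nonzero.

\begin{lemma}\label{lem:poly}
Let $P:\mb{Z}^r\to\mb{T}$ be a polynomial of degree at most $k$ with $P(0)=0$. Suppose that we have a $\frac{2^{-k}}{200}$-oracle for $P$, and that we can compute exactly the increments $\partial_{N_ie_i}P(n)$, all of which lie in $q^{-1}\mb{Z}/\mb{Z}$ for a known integer $q\leq N_1^{O(1)}$. Then the coefficients of $P$ lie in $(qN_1^k)^{-1}\mb{Z}/\mb{Z}$. For any fixed $\varepsilon>0$ they can be found, with probability at least $1-\varepsilon$, using $O_\varepsilon(H)$ non-adaptive calls and $O(H)$ increments, all at sparse points, and further time $\Ot_\varepsilon(H\log|\ab|)$.
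\end{lemma}

\begin{proof}
We find the coefficients of degree $s$ for $s=k,k-1,\dots,1$ in turn. Suppose that those of degree greater than $s$ are known and have denominators dividing $qN_1^{k-s}$. Subtract the corresponding terms from $P$. We obtain a polynomial $P_s$ of degree at most $s$, for which we still have an oracle, and whose increments are known and have denominators dividing $qN_1^{k-s}$.

Fix $i_1\leq\dots\leq i_{s-1}$, with the convention $i_0=1$ when $s=1$. The map
\[
\theta(x)=\partial_{e_{i_1}}\cdots\partial_{e_{i_{s-1}}}\partial_xP_s(0)
\]
is a homomorphism $\mb{Z}^r\to\mb{T}$, and $\theta(e_i)$ is the coefficient $c_a$ of $P$ with $a=e_{i_1}+\dots+e_{i_{s-1}}+e_i$. Every coefficient of degree $s$ arises in this way with $i\geq i_{s-1}$. For these $i$, the value $\theta(N_ie_i)$ is a signed sum of $2^{s-1}$ increments of $P_s$. In particular $c_a$ has denominator dividing $qN_1^{k-s+1}$, and we can compute a rational $\alpha_i$ with $N_i\alpha_i=\theta(N_ie_i)$ in $\mb{T}$. Then
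\[
\theta'(x)=\theta(x)-\sum_{i\geq i_{s-1}}\alpha_ix_i
\]
is a well-defined homomorphism on $B=\bigoplus_{i\geq i_{s-1}}\mb{Z}/N_i\mb{Z}$. Using representatives $0\leq x_i<N_i$, we obtain a $\frac1{200}$-oracle for $\theta'$ from $2^s$ calls to the oracle for $P$. Lemma \ref{lem:char} determines $\theta'$, and hence the required coefficients. All the calls are at sparse points chosen independently of $P$.

An index $i$ occurs in $B$ for at most $i^{s-1}$ tuples $(i_1,\dots,i_{s-1})$. So the number of calls for degree $s$ is
\[
O_A\Big(\sum_{i=1}^ri^{s-1}\log N_i+r^{s-1}L\Big).
\]
This is $O_A(H)$, because $r^{k-1}L\leq r^k+L^k$, while $r^k\leq kH$ and $L^k\ll\log|\ab|\leq H$. The number of increments used is $O(r^k)=O(H)$. There are $O(H)=O(4^{k(L+1)})$ tests in all, so their total failure probability is at most $\varepsilon$ if $A$ is large in terms of $k$ and $\varepsilon$. All the rational numbers involved have a common denominator with $O(\log N_1)$ bits, so the time bound follows from sparsity and fast integer arithmetic.
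\end{proof}

\subsection{Climbing the tower}

\begin{proof}[Proof of Proposition \ref{prop:recover}]
Let $\phi_j$ be the projection of $\phi$ to $\ns_j$. We construct the blocks of $g$ in order, starting from the constant map $g=1$. Suppose that we know a polynomial map $g$ with $g(0)=1$, whose blocks of index at least $j$ vanish, and such that $g(n)\Gamma$ projects to $\phi_{j-1}(n)$ for all $n$. Suppose also that its coefficients lie in $[0,1)$ and have a known common denominator of size $N_1^{O(1)}$.

Let $\bar g(n)$ be the image of $g(n)$ in $\ns_j$. The maps $\phi_j$ and $\bar g$ are morphisms on $\mb{Z}^r$ with the same projection to $\ns_{j-1}$. Hence
\[
\phi_j(n)=\bar g(n)+P(n)
\]
for a polynomial $P:\mb{Z}^r\to\mb{T}^{m_j}$ of degree at most $j$ with $P(0)=0$. We check that Lemma \ref{lem:poly} applies to each coordinate of $P$.

\smallskip
\emph{The increments.} Since $\phi_{j-1}$ is periodic, the element $y=g(n)^{-1}g(n+N_ie_i)$ lies in $G_j\Gamma$. Its first $j-1$ blocks are therefore integral, and their product lies in $\Gamma$. Let $y_j$ be its $j$-th block. As $G_j$ is central modulo $G_{j+1}$, we have $\bar g(n+N_ie_i)=\bar g(n)+y_j$. Since $\phi_j$ is periodic too, it follows that
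\[
\partial_{N_ie_i}P(n)=-y_j\pmod1.
\]
The right side is computed exactly from $g$, and its values have a known common denominator of size $N_1^{O(1)}$.

\smallskip
\emph{The oracle.} The torus acts freely and continuously on the compact space $\ns_j$. So there is $\lambda>0$ such that, for all $x\in\ns_j$, the inequality $d(x+z,x+z')\leq5\lambda$ forces $z$ and $z'$ to be within $2^{-k}/200$ in every coordinate. Take $\tau_G\leq2^{-k}/200$ so small that points at distance at most $\tau_G$ in $G/\Gamma$ project to points at distance at most $\lambda$ in $\ns_j$, for each $j$.

Given $n$, call the oracle for $\phi$ at $n$, and let $w$ be the projection of its answer to $\ns_j$. Reduce $g(n)$ modulo $\Gamma$ to the unit cube, one block at a time, and round its coordinates to a fixed precision. This gives a point $x'$, from a fixed finite subset of $\ns_j$, with $d(x'+z,\bar g(n)+z)\leq\lambda/2$ for all $z$. Return a point $z$, from a fixed fine rational net of the torus, that minimizes $d(x'+z,w)$. This choice is read from a finite table. If the oracle's answer was accurate, then $d(x'+P(n),w)\leq3\lambda/2$, so the minimum is at most $2\lambda$. Then $d(\bar g(n)+z,\bar g(n)+P(n))\leq5\lambda$, and $z$ is within $2^{-k}/200$ of $P(n)$.

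\smallskip
We now apply Lemma \ref{lem:poly} to each coordinate of $P$, with $\varepsilon=1/(100\dim G)$. Lift the coefficients of $P$ to $[0,1)$ and insert the resulting polynomial as the $j$-th block of $g$. The new map projects to $\bar g+P=\phi_j$ and satisfies the inductive hypothesis.

After $k$ steps we have $\phi(n)=g(n)\Gamma$. Each call and each increment required $O(1)$ evaluations of $g$ at sparse points and $O(1)$ further operations on numbers with $O(\log N_1)$ bits. This gives the time bound.
\end{proof}

\section{Algorithmic consequences}\label{sec:main}

\noindent We now combine the two stages.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We specify the numbers $\tau(\nss,F)$ in Proposition \ref{prop:local}. Since $F=\sum_\chi F_\chi$ in $L^2(\nss)$, we can fix a finite set $S$ with $\|F-\sum_{\chi\in S}F_\chi\|_{L^2(\nss)}<\eta$. Let $m$ be an integer bounding $|S|$, the complexity of $\nss$ and the Lipschitz constant of $F$.

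For $\chi\neq\chi'$, the functions $F_\chi$ and $F_{\chi'}$ are orthogonal on $\nss$. Their Gowers product with respect to $\mu_{\nss}^{k+1}$ also vanishes. Indeed, adding $z\in\ab_k(\nss)$ to a cube at the two vertices $(0^k,0)$ and $(0^k,1)$ preserves this measure, and multiplies the integrand by $\chi(z)\overline{\chi'(z)}$. These statements, and the choice of $S$, concern the integrals of finitely many continuous functions on $\nss$ and $\cu^{k+1}(\nss)$. Hence conclusion (iii) holds for every $\tau$-balanced morphism, once $\tau$ is small enough. We also require $\tau\leq\mc{D}(m)$.

By Theorem \ref{thm:embed}, fix an embedding $\iota_0:\nss\to G/\Gamma$, and fix a compact set $E\subset G$ with $E\Gamma=G$. The maps $y\mapsto c^{-1}\iota_0(y)$, for $c\in E$, form a uniformly equicontinuous family of injective morphisms. Our last requirement is that $\tau\leq\tau_G$, and that each of these maps sends points at distance at most $\tau$ to points at distance at most $\tau_G$.

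Run the procedure of Proposition \ref{prop:local}. It selects $(\nss,F,y_0)$ and provides an oracle for a morphism $\phi$. For each triple in its finite list, fix $c\in E$ with $\iota_0(y_0)=c\Gamma$, and put $\iota=c^{-1}\iota_0$. This defines the list of templates. We have $\iota(\phi(0))=\Gamma$, and we have a $\tau_G$-oracle for $\iota\circ\phi$. Proposition \ref{prop:recover} now returns $g$, and (i)--(iii) hold with probability at least $0.96$.

Each of the $O(H_k(\ab))$ calls costs $O(1)$ queries and time $\Ot(\log|\ab|)$. Drawing in advance the calls needed for every template makes all the queries non-adaptive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Apply Theorem \ref{thm:main} with a small $\eta\in(0,1)$ and with
\[
\mc{D}(m)=\min\big(\eta,\kappa(\max(m,M),\eta)\big),
\]
where $\kappa$ is given by Lemma \ref{lem:dual}. Put $p_0=F\circ\phi$. Then $|\langle f-p_0,p'\rangle|\leq2\eta$, both for $p'=p_0$ and for every $p'$ of complexity at most $M$. Expanding the square gives
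\[
\|f-p'\|_2^2\geq\|f-p_0\|_2^2+\|p_0-p'\|_2^2-8\eta.
\]
Two adjacent vertices of a random cube are independent, so every function $u$ satisfies $\|u\|_{U^{k+1}}^{2^{k+1}}\leq\|u\|_\infty^{2^{k+1}-2}\|u\|_2^2$. Since $\|f_e\|_\infty\leq4$, we deduce that $\|f-p_0\|_{U^{k+1}}\leq4\eta^{1/2^k}+\eta$. Applying the same inequality to $p_0$, we obtain
\[
\tRe\langle f,p_0\rangle\geq\|p_0\|_2^2-2\eta\geq\|p_0\|_{U^{k+1}}^{2^{k+1}}-2\eta\geq\|f\|_{U^{k+1}}^{2^{k+1}}-O_k(\eta^{1/2^k}).
\]
For each template, extend $F\circ\iota^{-1}$ continuously from the compact set $\iota(\nss)$ to $G/\Gamma$ and approximate the extension. This gives a $1$-bounded Lipschitz function $\Phi$ with $\|\Phi\circ\iota-F\|_\infty\leq\eta$. Then $\|p-p_0\|_\infty\leq\eta$, and both claims follow if $\eta$ is small enough in terms of $k$ and $\varepsilon$.
\end{proof}

\begin{remark}[Dispensing with the tables]\label{rem:uniform}
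Conclusion (i) of Theorem \ref{thm:inverse} can be checked. Both sides of the inequality can be estimated by sampling. Moreover, $g$ defines a morphism on $\ab$ if and only if $g(n)^{-1}g(n+N_ie_i)\in\Gamma$ for all $i$ and all $n\in\mb{Z}_{\geq0}^r$ with $\sum_l n_l\leq k$. If the functions $\Phi$ are taken from a computable dense family, then the tables form a finite string depending only on the parameters. So for this conclusion one can try all strings in turn, with increasing budgets and summable error probabilities, and stop at the first output that passes the check. This gives a single adaptive program which, with probability at least $2/3$, succeeds within $O_{k,\varepsilon}(H_k(\ab))$ queries and polylogarithmic time.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{The number of queries}\hfill\smallskip\\
Let $\mc{P}_s$ be the finite group of polynomials $\ab\to\mb{T}$ of degree at most $s$ that vanish at $0$, and let $\ell_s=\log|\mc{P}_s|$. Thus $\ell_0=0$. The group $\mc{P}_k$ contains the functions
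\[
\sum_{I\subset\{1,\dots,r\},\ 1\leq|I|\leq k}\frac{a_I}{N_{\max I}}\prod_{i\in I}n_i,\qquad a_I\in\mb{Z}/N_{\max I}\mb{Z}.
\]
They are well defined because $N_{\max I}$ divides $N_i$ for $i\in I$, and they are distinct, as one sees by M\"obius inversion on $\{0,1\}^r$. Therefore
\begin{equation}\label{eq:count}
\ell_k\geq\sum_{i=1}^r\log N_i\sum_{s=1}^k\binom{i-1}{s-1}\gg_kH_k(\ab).
\end{equation}

\begin{lemma}\label{lem:list}
For every $c\in(0,1]$ there is $A=A(k,c)$ such that, for $1\leq s\leq k$ and every $1$-bounded $u:\ab\to\mb{C}$, at most $2^{A(\ell_{s-1}+1)}$ polynomials $P\in\mc{P}_s$ satisfy $|\langle u,e(P)\rangle|\geq c/2$.
\end{lemma}

\begin{proof}
We first note that distinct $P,P'\in\mc{P}_k$ satisfy $\|e(P)-e(P')\|_2>2^{-k}$. Indeed, $P-P'$ has an iterated derivative $R$, of order less than $k$, which has degree exactly $1$. Then $\|e(R)-1\|_2=\sqrt2$, while taking a derivative at most doubles the $L^2$-distance of a phase from $1$.

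Let $\mc{S}$ be the set of polynomials in the statement, and put $\lambda_P=\langle u,e(P)\rangle$. For every $x$,
\[
\lambda_P\,e(P(x))=\mb{E}_{h\in\ab}\,u(x+h)\,e(-\partial_hP(x)).
\]
Replace the right side by its average over $t$ independent random elements $h_1,\dots,h_t$. For each $P$, the $L^2$-error is at most $2t^{-1/2}$ with probability at least $1/2$. We can thus fix $h_1,\dots,h_t$ such that this bound holds for at least half of the $P\in\mc{S}$.

For each of these $P$, record the polynomials $\partial_{h_i}P-P(h_i)\in\mc{P}_{s-1}$, and record the numbers $P(h_i)$ and $\lambda_P$ to precision $1/t$. There are $O_t(|\mc{P}_{s-1}|^t)$ possible records. If $P$ and $P'$ have the same record, then $\|e(P)-e(P')\|_2=O(c^{-1}t^{-1/2})$. For $t$ large in terms of $k$ and $c$ this forces $P=P'$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix a set $D$ of $O(1/c)$ points of the unit circle such that every point of the circle is within $c/2$ of $D$. For $P\in\mc{P}_k$, let $f_P:\ab\to D$ be a rounding of $e(P)$. Then $\|f_P\|_{U^{k+1}}\geq1-c/2\geq1/2$, and a correct output $u$ on the input $f_P$ satisfies $|\langle u,e(P)\rangle|\geq c/2$.

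Let $1\leq s\leq k$. We can fix the randomness of the algorithm so that it succeeds on $f_P$ for at least two thirds of the $P\in\mc{P}_s$. On these inputs it then has at most $|D|^q$ possible outputs. By Lemma \ref{lem:list},
\[
\ell_s\leq1+q\log|D|+A(\ell_{s-1}+1).
\]
Iterating from $\ell_0=0$ gives $\ell_k\ll_{k,c}q+1$, and \eqref{eq:count} completes the proof.
\end{proof}

\subsection{Prescribing the nilmanifold}\hfill\smallskip\\
The horizontal frequencies of a periodic $2$-step nilsequence satisfy quadratic congruences. We choose a nilmanifold for which these congruences encode a square root.

\begin{proof}[Proof of Theorem \ref{thm:factoring}]
Let $G=\mb{R}^5\times\mb{R}^4$ with the product $(x,z)(x',z')=(x+x',z+z'+B(x,x'))$, where
\[
B(x,x')=\big(x_1x_4',\ \ x_2x_5',\ \ x_4x_2'-x_1x_5',\ \ x_4x_5'-x_3x_2'\big).
\]
Let $\Gamma=\mb{Z}^5\times\mb{Z}^4$ and $G_2=\{0\}\times\mb{R}^4$, and put $\Phi((x,z)\Gamma)=\frac17\big(e(x_1)+2e(x_2)+4e(x_3)\big)$.

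A polynomial map $\mb{Z}^2\to G$ has the form $g(n)=(x(n),z(n))$, with $x$ affine and $z$ of degree at most $2$. Multiplying on the left by $g(0)^{-1}$ changes neither the linear part of $x$ nor the periodicity of $g(n)\Gamma$. If $g(0)=1$, then $g$ defines a morphism on $(\mb{Z}/N\mb{Z})^2$ exactly when $x(n)=(n_1u+n_2v)/N$ for some $u,v\in\mb{Z}^5$ and, for all $n$,
\begin{equation}\label{eq:period}
\partial_{Ne_1}z(n)\equiv B(x(n),u),\qquad\partial_{Ne_2}z(n)\equiv B(x(n),v)\pmod{\mb{Z}^4}.
\end{equation}
Apply $\partial_{e_2}$ to the first congruence and $\partial_{e_1}$ to the second. Both left sides become $N$ times the coefficient of $n_1n_2$ in $z$. Hence \eqref{eq:period} implies
\begin{equation}\label{eq:obstruction}
B(u,v)\equiv B(v,u)\pmod N.
\end{equation}
Conversely, if \eqref{eq:obstruction} holds, then \eqref{eq:period} is satisfied by
\[
z(n)=N^{-2}\Big(\tfrac12n_1(n_1-N)B(u,u)+n_1n_2B(v,u)+\tfrac12n_2(n_2-N)B(v,v)\Big).
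\]

Let $y\neq1$ be a square modulo $N$. Suppose that
\begin{equation}\label{eq:freq}
(u_1,v_1)\equiv(1,0),\qquad(u_2,v_2)\equiv(0,1),\qquad(u_3,v_3)\equiv(y,0)\pmod N.
\end{equation}
Then $B(u,v)-B(v,u)\equiv(v_4,\,-u_5,\,u_4-v_5,\,u_4v_5-v_4u_5-y)$. So \eqref{eq:obstruction} says that $v_4\equiv u_5\equiv0$, $u_4\equiv v_5$ and $u_4^2\equiv y$. Since $y$ is a square, these congruences have a solution. Therefore
\[
f(n)=\tfrac17\big(e(n_1/N)+2e(n_2/N)+4e(yn_1/N)\big)
\]
is of the form $\Phi\circ\phi$, and we can answer queries to it knowing only $y$ and $N$.

Suppose that the algorithm returns $\phi'$ with $\|f-\Phi\circ\phi'\|_2<1/7$. The function $\Phi\circ\phi'$ is a sum of three characters with coefficients of modulus $1/7$, $2/7$ and $4/7$. By Parseval's identity, each of the three distinct characters occurring in $f$ must be among them, and must have a coefficient of the same modulus as in $f$. Thus the vectors $u,v$ of $\phi'$ satisfy \eqref{eq:freq} as well as \eqref{eq:obstruction}, and $u_4$ is a square root of $y$ modulo $N$. By Rabin's reduction \cite{Rab}, extracting square roots modulo $N$ in randomized polynomial time suffices to factor $N$ in randomized polynomial time.
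\end{proof}

\end{document}
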